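\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\op}{\operatorname}
\newcommand{\ab}[1][g]{\mathcal A_{#1}}
\newcommand{\Perf}[1][g]{\mathcal A_{#1}^{\op{Perf}}}
\newcommand{\cPerf}[1][g]{A_{#1}^{\op{Perf}}}
\newcommand{\Std}[1][g]{\mathcal A_{#1}^{\op{Std}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\PSp}{\op{PSp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\ind}{\op{ind}}
\newcommand{\sgn}{\op{sgn}}
\newcommand{\FI}{\mathrm{FI}}

\theoremstyle{plain}
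\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Integral stable homology of $\Perf$]{Integral stable homology of the perfect cone toroidal compactification of $\ab$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homology and cohomology of the perfect cone compactification of $\ab$, with coefficients in $\ZZ[1/2]$, do not depend on $g$ in codegree $k<g$. For rational coefficients this is a theorem of Grushevsky, Hulek and Tommasi. With integer coefficients stabilization fails, and the groups are instead eventually periodic in $g$, with period a power of two. For the moduli stack we prove integral stabilization for $3k\le 2g-2$. Using theta functions, we show that the slopes $1$ over $\ZZ[1/2]$ and $2/3$ over $\ZZ$ are optimal for the stabilization maps.
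\end{abstract}
\maketitle

\section{Introduction}

Stability theorems for moduli spaces often have both a rational and an integral form. For the moduli stack $\ab$ of complex principally polarized abelian varieties, the rational cohomology stabilizes by the work of Borel \cite{borel}. The integral homology, which is that of $\Sp_{2g}:=\Sp(2g,\ZZ)$, stabilizes by a theorem of Charney \cite{charney}, in a range that was enlarged in \cite{kl} and \cite{sw}.

Let $\Perf$ be the perfect cone toroidal compactification of $\ab$, considered as a stack, and let $\cPerf$ be its coarse moduli space, a projective variety of real dimension $g(g+1)$. The main theorem of Grushevsky, Hulek and Tommasi \cite[Theorem 1.1]{ght} says that the \emph{rational} homology and cohomology of $\cPerf$ in degree $g(g+1)-k$ do not depend on $g$ for $k<g$. We call $k$ the \emph{codegree}. The stable Betti numbers were studied further in \cite{ght2}, and automorphic methods have since been applied to compactifications of $\ab$ by Ta\"ibi \cite[Appendix]{ht} and by Canning, Petersen and Ta\"ibi \cite{cpt}. These methods all require coefficients of characteristic zero.

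The purpose of this paper is to determine what happens for arbitrary coefficients. Away from the prime $2$ the theorem persists in its full range.

\begin{thm}[Main theorem]\label{thm:main}
Let $M$ be a $\ZZ[1/2]$-module. Then the groups $H_{g(g+1)-k}(\cPerf,M)$ and $H^{g(g+1)-k}(\cPerf,M)$ do not depend on $g$ as long as $k<g$.
\end{thm}

The stable homology has $p$-torsion for every odd prime $p$ (Remark~\ref{rem:torsion}), so this is a stronger statement than the rational one at each such prime. One cannot avoid inverting $2$, however far the range is reduced. Periodicity takes the place of stability.

\begin{thm}\label{thm:periodic}
\textup{(i)} For $g\ge4$,
$$H_{g(g+1)-3}(\cPerf,\ZZ)\cong\ZZ/\gcd(2,g),\quad H^{g(g+1)-2}(\cPerf,\ZZ)\cong\ZZ^2\oplus\ZZ/\gcd(2,g).$$

\textup{(ii)} For every $k$ there is a power of two $m$ with the following property. For any abelian group $M$, and $g$ in the range $3k\le2g-2$, the groups $H_{g(g+1)-k}(\cPerf,M)$ and $H^{g(g+1)-k}(\cPerf,M)$ depend only on $g$ modulo $m$.
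\end{thm}

This behavior is caused by the automorphism $-1$ of an abelian variety, and it disappears on the stack. Write $h^k(\Perf,M)$ for the Borel--Moore homology of the stack in codegree $k$. The product with a fixed elliptic curve gives a morphism $s:\Perf\to\Perf[g+1]$, and a Gysin map
$$s^!:h^k(\Perf[g+1],M)\longrightarrow h^k(\Perf,M).$$

\begin{thm}\label{thm:stack}
\textup{(i)} For every abelian group $M$, the map $s^!$ is bijective for $3k\le2g-2$ and injective for $3k\le2g+1$. If $M=\FF_2$ and $3k=2g+2$, it is not injective.

\textup{(ii)} For every $\ZZ[1/2]$-module $M$, the map $s^!$ is bijective for $k<g$ and injective for $k\le g$. If $M=\FF_3$, $g$ is odd and $k=g+1$, it is not injective.
\end{thm}

For $g\ge3$ all groups in (ii) agree with those of the variety, and the maps $s^!$ are the isomorphisms of Theorem~\ref{thm:main}. Thus the slope $1$ in the main theorem is optimal for these maps, and the obstruction lies at the prime $3$. We make no claim of optimality over $\QQ$. In both parts of Theorem~\ref{thm:stack}, surjectivity in the last codegree of injectivity remains undecided.

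\begin{rem}
The closest earlier statement with torsion coefficients that we know of is the work in progress of Giansiracusa and Sankaran reported in the introduction of \cite{ght}. It concerns the $\ZZ[1/2]$-cohomology of the matroidal partial compactification for $g\gg k$. Our arguments apply to that open set as well, see Remark~\ref{rem:open}.
\end{rem}

\section{Method of proof}

Throughout, $\Lambda$ is one of two rings, to which we attach two functions:
$$\begin{array}{c|cc}
\Lambda&\nu(g)&\kappa(g)\\\hline
\ZZ&\lceil2g/3\rceil&\lceil2g/3\rceil\\
\ZZ[1/2]&g&g+1
\end{array}$$
Note that $\nu(g)-r\le\nu(g-r)\le\nu(g)$. Unless other coefficients are shown, homology is taken over $\Lambda$, and $M$ is a $\Lambda$-module. For a map $X\to Y$ of spaces or groups, injective or not, $H_\bullet(Y,X)$ is the homology of the mapping cone. The homology of a stack is that of its classifying space.

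As in \cite{ght}, we first treat the toroidal strata one by one and then assemble them by Gysin sequences. In \cite{ght} the first step decomposes local systems into irreducible ones and applies Borel's theorem, and neither tool is available over $\Lambda$. We use instead that each stratum fibers, up to homotopy, over a space independent of $g$, with fiber the classifying space of an integral Jacobi group.

We therefore need stability for Jacobi groups, with the exact constant and uniformly in the torus rank. This is proved in Section~\ref{sec:jacobi}. The induction alternates between two simplicial complexes, following the pattern of Harer's proof for mapping class groups \cite{harer}, and uses unordered simplices, as Kerz does for symmetric groups \cite{kerz}. The connectivity of the complexes is the subject of Section~\ref{sec:frames}. For general linear groups, slope one stability over $\ZZ[1/2]$ was obtained by other means in \cite{kmp,bms}.

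Sections \ref{sec:strata} and \ref{sec:gysin} deduce the stability statements for the stack, and Section~\ref{sec:coarse} passes to the variety. In Section~\ref{sec:theta} we detect the first unstable classes by the K-theory classes of bundles of theta functions. (For general linear groups the optimality of slope $2/3$ was shown by Wang \cite{wang}, with a different method.) Section~\ref{sec:two} treats the prime $2$.

\section{Complexes of isotropic frames}\label{sec:frames}

A \emph{symplectic lattice} of genus $g$ is a free abelian group $V$ of rank $2g$ with a unimodular alternating form. We write $[S]$ for the smallest direct summand containing a subset $S$. The poset $T(V)$ of non-zero isotropic summands is $(g-2)$-connected by the Solomon--Tits theorem. For $e\in V$ and a positive integer $N\in\langle e,V\rangle$, put
$$T(V,e,N)=\{U\in T(V)\mid N\in\langle e,U\rangle\}.$$

Let $L$ be a lattice with an alternating form whose quotient $\bar L$ by the radical is a symplectic lattice of genus $g$. The main example is $L=W^\perp$ for an isotropic summand $W$ of a symplectic lattice. Let $I(L)$ be the simplicial complex of finite subsets of $L$ that map bijectively onto a basis of an isotropic summand of $\bar L$. For primitive $e\in\bar L$, let $I(L,e)$ be the full subcomplex on the vertices $x$ with $\langle e,\bar x\rangle=1$. Both complexes have dimension $g-1$.

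\begin{prop}\label{prop:frames}
The complexes $I(L)$ and $I(L,e)$ are $(g-2)$-connected.
\end{prop}

For $I(L)$ this is essentially known, see \cite[Proposition 1.2]{kl}, but the proof below covers it at no extra cost. We use two standard tools.

The \emph{fiber lemma} \cite[Theorem 9.1]{quillen}, \cite[Corollary 2.2]{kl} concerns a map of posets $f:X\to Y$ with $Y$ of finite dimension. If for each $y$ there is a $t$ such that $f^{-1}(Y_{\le y})$ is $(t-1)$-connected and $Y_{>y}$ is $(n-t-2)$-connected, then $f$ is $n$-connected.

The \emph{nerve theorem} \cite[Theorem 10.6]{bjorner} concerns a cover of a simplicial complex by subcomplexes. If every non-empty intersection of $t$ of them is $(n-t+1)$-connected, then the complex is $n$-connected if and only if the nerve is. A cover of a poset by upward closed subposets gives a cover of its order complex.

\begin{lm}\label{lm:subdivide}
The complex $I(L)$ is $(g-2)$-connected. If $T(\bar L,e,1)$ is $(g-2)$-connected, then so is $I(L,e)$.
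\end{lm}
\begin{proof}
Let $(X,T)$ be $(I(L),T(\bar L))$ or $(I(L,e),T(\bar L,e,1))$. Let $X'\supset X$ be the complex of finite subsets of $L$ whose images in $\bar L$ are linearly independent and pairwise orthogonal. In the second case we again require $\langle e,\bar x\rangle=1$ for all vertices.

Consider the map $\eta\mapsto[\bar\eta]$ from the simplices of $X'$ to $T$. If $U\in T$ has rank $r$, the preimage of $T_{\le U}$ is the independence complex of a matroid of rank $r$, and so is $(r-2)$-connected. Also $T_{>U}=T(U^\perp/U)$ is $(g-r-2)$-connected. By the fiber lemma the map is $(g-1)$-connected, and hence $X'$ is $(g-2)$-connected.

It now suffices to map each finite subcomplex $C\subset X'$ continuously to $X$ by a map that is the identity on $C\cap X$. We subdivide as in the resolution of toric singularities, or in \cite{ar}. Let $\ind(\eta)$ be the index in $[\bar\eta]$ of the span of $\bar\eta$. The index of a face divides that of the simplex, and $X$ consists of the simplices of index $1$.

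Suppose that $\{x_0,\dots,x_r\}\in C$ has maximal index and that this index exceeds $1$. There is then a non-zero vector $\bar z=\sum a_j\bar x_j\in\bar L$ with $0\le a_j<1$. Put $\tau=\{x_j\mid a_j\neq0\}$, so that $\ind(\tau)>1$. In the second case $a=\sum a_j=\langle e,\bar z\rangle$ is an integer with $1\le a<|\tau|$. We then subtract $1$ from $a-1$ of the non-zero $a_j$, to achieve $\langle e,\bar z\rangle=1$. In both cases $0<|a_j|<1$ for $x_j\in\tau$.

Lift $\bar z$ to $z\in L$, subdivide $C$ stellarly at $\tau$, and send the new vertex to $z$. A simplex $\eta\supset\tau$ is replaced by the simplices $(\eta\setminus\{x_j\})\cup\{z\}$ with $x_j\in\tau$, and their faces. These lie in $X'$ and have index at most $|a_j|\ind(\eta)<\ind(\eta)$. We have thus mapped $C$ to another finite subcomplex of $X'$, fixing $C\cap X$. Either the maximal index or the number of simplices attaining it has dropped, so the process ends in $X$.
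\end{proof}

The next lemma completes the proof of Proposition~\ref{prop:frames}.

\begin{lm}
If $V$ has genus $g\geq 1$, then $T(V,e,N)$ is $(g-2)$-connected.
\end{lm}
\begin{proof}
The poset is non-empty, which settles $g=1$. Let $g\ge2$, and use induction on $g$. Dividing $e$ and $N$ by the divisibility of $e$, we may assume that $e$ is primitive. Write $V=P\oplus V'$ orthogonally, where $P=\ZZ e\oplus\ZZ f$ and $\langle e,f\rangle=1$, and let $\pi:V\to P$ be the projection.

\emph{Step 1.} For $c\in\ZZ$ put $y_c=Nf+ce$. The upward closed subposets $T_c=\{U\mid y_c\in\pi(U)\}$ cover $T(V,e,N)$. If $y_c+v\in U$ with $v\in V'$, then $y_c+v\in U\cap y_c^\perp$. Hence $T_c$ is contracted by
$$U\ \supset\ U\cap y_c^\perp\ \subset\ [U\cap y_c^\perp,y_c]\ \supset\ [y_c].$$
An intersection of two or more of the $T_c$ has the form $Y=\{U\mid B\subset\pi(U)\}$, where $B\subset P$ has rank two. We will show that $Y$ is $(g-3)$-connected, and in particular non-empty. The nerve of the cover is then a simplex, and the nerve theorem gives the lemma.

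\emph{Step 2.} Choose a basis $b_1,b_2$ of $B$ with $N'=-\langle b_1,b_2\rangle>0$. Every $U\in Y$ has the form
$$U=[W,\ b_1+u,\ b_2+v],\qquad W=U\cap V',$$
where $u,v\in V'$ are orthogonal to $W$, unique modulo $W$, and satisfy $\langle u,v\rangle=N'$. Cover $Y$ by the subposets $Y_u=\{U\in Y\mid b_1+u\in U\}$ for $u\in V'$. A finite set $\tau\subset V'$ is a simplex of the nerve $\calN$ exactly when its elements are pairwise orthogonal and some $v\in V'$ satisfies $\langle u,v\rangle=N'$ for all $u\in\tau$.

For such a $\tau$, let $W_\tau=[u-u'\mid u,u'\in\tau]$. The symplectic lattice $V_\tau=(W_\tau^\perp\cap V')/W_\tau$ has genus between $g-|\tau|$ and $g-1$. Let $\bar u\in V_\tau$ be the common image of the elements of $\tau$. Then $U\mapsto[W,v]/W_\tau$ is an isomorphism of posets
$$\bigcap_{u\in\tau}Y_u\cong T(V_\tau,\bar u,N').$$
Indeed, from $U'$ on the right one recovers $W/W_\tau=U'\cap\bar u^\perp$, and $v$ as an element of $U'$ with $\langle\bar u,v\rangle=N'$. By induction the intersection is $(g-|\tau|-2)$-connected. By the nerve theorem it remains to show that $\calN$ is $(g-3)$-connected.

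\emph{Step 3.} For a simplex $\tau$ of $\calN$ put $C(\tau)=I(\tau^\perp\cap V')\subset I(V')$. This complex is $(g-|\tau|-3)$-connected by Lemma~\ref{lm:subdivide}, and it shrinks as $\tau$ grows. If $\eta\in C(\tau)$, then $[\tau]\oplus[\eta]$ is a summand of $V'$. A functional equal to $N'$ on $\tau$ can therefore be modified so as to equal $N'$ on $\eta$ as well. As $V'$ is unimodular, $\tau\cup\eta\in\calN$. So $C(\tau)$ lies in the closed star of $\tau$, and for the same reason $I(V')\subset\calN$.

Let $\phi:S\to\calN$ be a simplicial map from a combinatorial sphere of dimension $d\le g-3$. A $j$-simplex $\xi$ of $S$ has a dual cell $\xi^*$ of dimension $d-j$. The complex $C(\phi(\xi))$ is $(g-j-4)$-connected, hence $(d-j-1)$-connected. By induction on the dimension of the dual cells, we obtain a map $\phi':S\to I(V')$ with $\phi'(\xi^*)\subset C(\phi(\xi))$. Both $\phi$ and $\phi'$ send $\xi^*$ into the closed star of $\phi(\xi)$, which is contractible, so they are homotopic. Finally $\phi'$ is null-homotopic, since $I(V')$ is $(g-3)$-connected.
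\end{proof}

\section{Stabilization of the homology of Jacobi groups}\label{sec:jacobi}

Let $J_{g,n}\subset\Sp_{2g+2n}$ be the pointwise stabilizer of an isotropic summand $W$ of rank $n$. Its action on $W^\perp/W$ gives a projection $J_{g,n}\to\Sp_{2g}$, split by the Levi subgroup $\Sp_{2g}\subset J_{g,n}$.

\begin{prop}\label{prop:jacobi}
For all $n\geq 0$ the following hold, with $g\geq1$ in \textup{(a)} and \textup{(c)}.
\begin{enumerate}
\item[(a)] $H_d(\Sp_{2g},\Sp_{2g-2})=0$ for $d<\nu(g)$.
\item[(b)] $H_d(J_{g,n},\Sp_{2g})=0$ for $d<\kappa(g)$.
\item[(c)] $H_d(J_{g,n},J_{g-1,n})=0$ for $d<\nu(g)$.
\end{enumerate}
\end{prop}

Part (a) for $\Lambda=\ZZ$ follows from the generic stability theorem of Galatius, Kupers and Randal-Williams \cite[\S17.2 and Theorem 18.1]{gkrw}. For the groupoid of symplectic lattices, that theorem gives $H_d(\Sp_{2g},\Sp_{2g-2};\ZZ)=0$ for $3d<2g$ under two hypotheses. The first is that the splitting complex, here the poset of proper non-zero unimodular sublattices of $\ZZ^{2g}$, is $(g-3)$-connected. This is part of \cite[Theorem 1.1]{kl}. The second is that $H_1(\Sp_2,\ZZ)\to H_1(\Sp_4,\ZZ)$ is onto. This holds because $\Sp_4$ is generated by the conjugates of a transvection.

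For the remaining statements, let a group $G$ act on a simplicial complex $X$, transitively on the ordered $r$-simplices for each $r$. Let $G_r$ be the pointwise stabilizer of an $r$-simplex. The symmetric group $S_{r+1}$ acts on $H_\bullet(G_r)$ by conjugation. If $r>\dim X$, we interpret $BG_r$ as the empty space. Put $X_G=EG\times_GX$, and let $G\to Q$ be a homomorphism.

\begin{lm}\label{lm:ss}
Let $m\ge0$. Suppose that for each $r\ge1$ we have $H_q(Q,G_r)=0$ for $q<m-r$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $H_{m-r}(Q,G_r)=0$;
\item[(ii)] $\Lambda=\ZZ[1/2]$ and $S_{r+1}$ acts trivially on $H_{m-r-1}(G_r)$.
\end{enumerate}
Then $H_d(Q,G_0)\to H_d(BQ,X_G)$ is bijective for $d<m$ and onto for $d=m$.
\end{lm}
\begin{proof}
Let $\FI$ be the category of non-empty finite sets and injections. For a contravariant functor $F$ from $\FI$ to non-negatively graded chain complexes, put $\Phi(F)=F\otimes^{\mathbb L}_{\FI}\Lambda$. The constant functor $\Lambda$ is resolved by the oriented chain complexes of the simplices spanned by the sets $S$. The term of degree $r$ is $\Lambda[\op{Inj}(\mathbf r,S)]\otimes_{S_{r+1}}\sgn$, where $\mathbf r=\{0,\dots,r\}$. This yields a spectral sequence
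$$E^1_{r,q}=H_q\bigl(F(\mathbf r)\otimes^{\mathbb L}_{S_{r+1}}\sgn\bigr)\Longrightarrow H_{r+q}(\Phi(F)).$$

Let $X(S)$ be the set of bijections from $S$ to simplices of $X$. Since $S_{r+1}$ acts freely on $X(\mathbf r)$, the complex $\Phi(\Lambda[X(-)])$ is equivalent to the oriented chain complex of $X$. The maps $S\to S\sqcup\{*\}\leftarrow\{*\}$ contract the nerve of $\FI$, so $\Phi$ sends a constant functor to its value. Take for $F(S)$ the cone of $C_\bullet(EG\times_GX(S))\to C_\bullet(BQ)$. Then $\Phi(F)$ computes $H_\bullet(BQ,X_G)$, and $F(\mathbf r)$ computes $H_\bullet(Q,G_r)$.

For $r\ge1$ we have $E^1_{r,q}=0$ if $r+q<m$, while $E^1_{r,m-r}$ is the group of coinvariants of $H_{m-r}(Q,G_r)\otimes\sgn$. This vanishes in case (i). In case (ii), a transposition acts trivially on the outer terms of
$$H_{m-r}(Q)\to H_{m-r}(Q,G_r)\to H_{m-r-1}(G_r).$$
As $2$ is invertible it acts trivially on the middle term, and the coinvariants vanish again. So only the column $r=0$ is non-zero in total degree at most $m$.
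\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jacobi}]
We prove (a) and (b) together by induction on $g$. For $g=0$ part (b) is trivial. We will apply Lemma~\ref{lm:ss} twice, with $Q=\Sp_{2g}$. Both times $G_r$ is a Jacobi group of some genus $h$, whose Levi subgroup maps to a conjugate of the standard $\Sp_{2h}\subset Q$. There is thus an exact sequence
\begin{equation}\label{eq:triple}
H_q(\Sp_{2g},\Sp_{2h})\to H_q(Q,G_r)\to H_{q-1}(G_r,\Sp_{2h}).
\end{equation}
An element of $G$ permuting the vertices of the simplex acts symplectically on the lattice of genus $h$ that defines the projection $G_r\to\Sp_{2h}$. It therefore induces an inner automorphism of $\Sp_{2h}$. So if $\Lambda=\ZZ[1/2]$ and (b) holds in genus $h$, then
\begin{equation}\label{eq:trivial}
S_{r+1}\text{ acts trivially on }H_q(G_r)\text{ for }q\le h.
\end{equation}
In both applications $m\le\dim X+1$, with strict inequality if $\Lambda=\ZZ$. The hypotheses of the lemma are then automatic for $r>\dim X$.

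\emph{Proof of} (a) \emph{for $\Lambda=\ZZ[1/2]$.} Let $d<g$, and assume (a) in genus $g$ in all degrees below $d$. Take $G=Q$, $X=I(\ZZ^{2g})$ and $m=d+1$. A basis of an isotropic summand extends to a symplectic basis. So the action is transitive on ordered $r$-simplices, and $G_r=J_{h,r+1}$ with $h=g-r-1$.

If $r\ge1$ and $q<m-r$, then $q\le h$ and $q<d$. Both ends of \eqref{eq:triple} vanish by induction. Condition (ii) follows from \eqref{eq:trivial}, as $m-r-1\le h$. Hence $H_d(G,G_0)\cong H_d(BG,X_G)$, and this group is zero because $X$ is $(g-2)$-connected. Since also $H_d(G_0,\Sp_{2g-2})=0$ by (b) in genus $g-1$, we obtain (a).

\emph{Proof of} (b). We use induction on $n$, the case $n=0$ being trivial. Let $G=J_{g,n+1}$ be the stabilizer of $e_1,\dots,e_n,e$, and let $G\to Q$ be the projection. Put $W=[e_1,\dots,e_n]$ and $X=I(W^\perp,e)$. This complex has dimension $g$ and is $(g-1)$-connected by Proposition~\ref{prop:frames}.

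For an ordered simplex $(x_0,\dots,x_r)$, the vectors $e,x_0$ span a unimodular plane $P$, and
$$e_1,\dots,e_n,\ x_1-x_0,\dots,x_r-x_0$$
is a basis of an isotropic summand of $P^\perp$. So the action is transitive, and $G_r=J_{h,n+r}$ with $h=g-r$.

Take $m=\kappa(g)$ and $r\ge1$. By (a), (b) in lower genus and \eqref{eq:triple}, we have $H_q(Q,G_r)=0$ whenever $q<\nu(g-r+1)$ and $q\le\kappa(g-r)$. For $\Lambda=\ZZ$ this includes all $q\le m-r$, so (i) holds. For $\Lambda=\ZZ[1/2]$ it includes all $q<m-r$, and (ii) holds by \eqref{eq:trivial}.

By the induction on $n$, we have $H_d(Q,G_0)\cong H_{d-1}(J_{g,n},\Sp_{2g})=0$ for $d\le m$. The lemma gives $H_d(BQ,X_G)=0$ for $d\le m$. Thus the composite
$$H_d(X_G)\to H_d(G)\to H_d(Q)$$
is bijective for $d<m$. The first map is onto for $d\le g$, by the connectivity of $X$. Hence the projection $G\to Q$ is bijective on $H_d$ for $d<m$. As it is split by $\Sp_{2g}\subset G$, this proves (b).

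\emph{Proof of} (c). Let $d<\nu(g)$. By (a) and (b), $H_d(J_{g,n},\Sp_{2g-2})=0$. Also $H_{d-1}(J_{g-1,n},\Sp_{2g-2})=0$, because $d-1<\kappa(g-1)$. The exact sequence of the triple gives (c).
\end{proof}

\section{The perfect cone compactification and the stable homology of strata}\label{sec:strata}

We recall the structure of $\Perf$ from \cite{amrt} and \cite[\S7]{ght}. Its finitely many strata $\beta_g(\sigma)$ correspond to the orbits of perfect cones $\sigma$ of rank $i\le g$. We regard $\sigma$ as a cone in $\Sym^2(\RR^i)$ containing positive definite forms, and the list of these cones does not depend on $g$. The codimension of $\beta_g(\sigma)$ is $\ell=\dim\sigma$. Since $\sigma$ is spanned by forms of rank one, we have \cite[Proposition 7.1]{ght}
\begin{equation}\label{eq:small}
\ell\ge i.
\end{equation}

Put $h=g-i$. The stabilizer in $\Sp_{2g}$ of an isotropic summand of rank $i$ is $J_{h,i}\rtimes\GL(i,\ZZ)$. The group $N_i$ of integral symmetric $i\times i$ matrices is central in $J_{h,i}$. Charts of the stack near $\beta_g(\sigma)$ are open subsets of
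\begin{equation}\label{eq:chart}
T(\sigma)\times\CC^{ih}\times\HH_h,
\end{equation}
where $T(\sigma)$ is the affine toric variety of $(N_i,\sigma)$ and $\HH_h$ is the Siegel space. Let $N_\sigma=N_i\cap\op{Span}(\sigma)$, and let $G(\sigma)\subset\GL(i,\ZZ)$ be the finite stabilizer of $\sigma$. Then $\beta_g(\sigma)$ is the stack quotient of the contractible manifold $\bigl((N_i/N_\sigma)\otimes\CC\bigr)\times\CC^{ih}\times\HH_h$ by
$$\Gamma_g(\sigma)=\bigl(J_{h,i}\rtimes G(\sigma)\bigr)/N_\sigma.$$
Its classifying space is therefore $B\Gamma_g(\sigma)$. We set $\beta_g(\sigma)=\emptyset$ for $g<i$.

Let $B_\sigma$ be the classifying space of the Lie group $(N_\sigma\otimes\CC^*)\rtimes G(\sigma)$. The following is an integral form of \cite[Theorem 8.1]{ght}.

\begin{thm}\label{thm:strata}
We have $H_d(\beta_g(\sigma),\beta_{g-1}(\sigma))=0$ for $d<\nu(g-i)$. Moreover,
$$H_d(\beta_g(\sigma))\cong H_d(B\Sp_{2h}\times B_\sigma)\quad\text{for }d<\kappa(g-i).$$
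\end{thm}
\begin{proof}
The space $B_\sigma$ is the homotopy quotient of $K(N_\sigma,2)$ by $G(\sigma)$. The group $\Gamma_g(\sigma)$ acts on $N_\sigma$ through $G(\sigma)$, so its extension $J_{h,i}\rtimes G(\sigma)$ is classified by a map $B\Gamma_g(\sigma)\to B_\sigma$ over $BG(\sigma)$. Above a point of $BG(\sigma)$, this is the map $B(J_{h,i}/N_\sigma)\to K(N_\sigma,2)$ classifying the central extension $J_{h,i}$. Its homotopy fiber is thus $BJ_{h,i}$.

The first statement is vacuous for $h=0$. For $h\geq1$, the map $B\Gamma_{g-1}(\sigma)\to B\Gamma_g(\sigma)$ lies over $B_\sigma$, and on fibers it is $BJ_{h-1,i}\to BJ_{h,i}$. Similarly $B\Gamma_g(\sigma)\to B\Sp_{2h}\times B_\sigma$ lies over $B_\sigma$, and on fibers it is the projection $BJ_{h,i}\to B\Sp_{2h}$. The two statements follow from parts (c) and (b) of Proposition~\ref{prop:jacobi}, by the relative Serre spectral sequence.
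\end{proof}

\section{Gysin sequences and stabilization of the homology of $\Perf$}\label{sec:gysin}

The analytic stacks $\calX$ that we consider have \'etale charts that are open in products $T\times Y$, with $T$ a toric variety and $Y$ a complex manifold. Their strata come from the torus orbits. Let $\calD_\calX$ be the dualizing complex with coefficients in $M$, shifted so that it is $M$ in degree $0$ on the smooth locus. Then
$$h^k(\calX,M)=H^k(\calX,\calD_\calX)$$
is Borel--Moore homology in codegree $k$. It is ordinary cohomology if $\calX$ is smooth, and it vanishes for $k<0$. Removing a closed substack of complex codimension at least $c$ does not change $h^k$ for $k\le2c-2$.

Call a morphism $f:\calX\to\calX'$ \emph{transversal} if in suitable charts it is the product of the identity of $T$ and a holomorphic map $Y\to Y'$. On $T\times Y$ the complex $\calD$ is pulled back from $T$. Hence the natural map $f^*(-)\otimes f^!\ZZ\to f^!(-)$ and the complex orientations identify $f^*\calD_{\calX'}$ with $\calD_\calX$. This defines the Gysin map, together with relative groups $h^k(f)$ in an exact sequence
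\begin{equation}\label{eq:les}
h^k(f)\to h^k(\calX',M)\to h^k(\calX,M)\to h^{k+1}(f).
\end{equation}

For the inclusion $\iota$ of a stratum $\beta\subset\calX'$ of codimension $\ell$ we have $\iota^!\calD=M[-2\ell]$. The product charts show that this is compatible with $f^*$. Write $f_\calU$ for the restriction of $f$ over an open union of strata $\calU$. If $\beta$ is closed in $\calU$, we obtain the relative Gysin sequence
\begin{multline}\label{eq:gysin}
H^{k-2\ell}(\beta,f^{-1}\beta;M)\to h^k(f_\calU)\to h^k(f_{\calU\setminus\beta})\\
\to H^{k+1-2\ell}(\beta,f^{-1}\beta;M).
\end{multline}

The product map $\Perf\times\ab[m]\to\Perf[g+m]$ is the identity on the factor $T(\sigma)$ of \eqref{eq:chart}. It is therefore transversal, and the preimage of $\beta_{g+m}(\sigma)$ is $\beta_g(\sigma)\times\ab[m]$. In the same way $s:\Perf[g-1]\to\Perf$ is transversal, with $s^{-1}\beta_g(\sigma)=\beta_{g-1}(\sigma)$.

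\begin{prop}\label{prop:relative}
Let $\calU\subset\Perf$ be an open union of strata. Then $h^k(s_\calU)=0$ for $k<\nu(g)$. If the complement of $\calU$ has codimension at least two, then $h^{\nu(g)}(s)\to h^{\nu(g)}(s_\calU)$ is onto.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:strata} and universal coefficients, $H^{k-2\ell}(\beta_g(\sigma),\beta_{g-1}(\sigma);M)$ vanishes for $k<2\ell+\nu(g-i)$. By \eqref{eq:small},
$$2\ell+\nu(g-i)\ge2\ell+\nu(g)-i\ge\nu(g)+\ell.$$
Both claims follow from \eqref{eq:gysin}, on adding the strata in order of increasing codimension.
\end{proof}

Applying this in genus $g+1$ and using \eqref{eq:les}, we find that $s^!$ is injective for $k<\nu(g+1)$ and bijective for $k+1<\nu(g+1)$. These are the positive assertions of Theorem~\ref{thm:stack}.

\begin{rem}\label{rem:open}
The same ranges hold for any open union of strata defined by a family of cones independent of $g$. Examples are the matroidal locus and the smooth locus of $\Perf$. For a smooth open substack, the conclusion concerns its ordinary cohomology in degree $k$.
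\end{rem}

\section{Automorphisms and the homology of the coarse moduli space}\label{sec:coarse}

The element $-1$ is central in all automorphism groups of $\Perf$. Let $\calP_g$ be the stack obtained by dividing it out. It has the same charts and the same coarse moduli space as $\Perf$, and its strata have classifying spaces $B(\Gamma_g(\sigma)/{\pm1})$.

\begin{lm}\label{lm:coarse}
We have $H_{g(g+1)-k}(\cPerf,M)\cong h^k(\calP_g,M)$ for $k\le2g-4$. If $M$ is a $\ZZ[1/2]$-module, then $H_{g(g+1)-k}(\cPerf,M)\cong h^k(\Perf,M)$ for $k\le2g-2$.
\end{lm}
\begin{proof}
A Deligne--Mumford stack and its coarse space have the same Borel--Moore homology if the orders of all automorphism groups are invertible on $M$. It therefore suffices to prove two bounds. The points of $\Perf$ with an automorphism other than $\pm1$ form a locus of codimension at least $g-1$. The points with a non-trivial automorphism of odd order form a locus of codimension at least $g$.

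Let $\gamma\in\Gamma_g(\sigma)$ be different from $\pm1$ and have a fixed point. Then $\gamma$ has finite order. Let $(w,u)$ be its image in $\Sp_{2h}\times G(\sigma)$. The kernel of this projection is torsion-free, so $(w,u)\ne\pm(1,1)$. We bound the codimension of the fixed locus within the stratum, and may assume $h\ge1$.

Suppose that $w=\pm1$. Then $\gamma$ acts on the fibers $\CC^i\otimes\CC^h$ over $\HH_h$ by affine maps with non-trivial linear part $\pm u\otimes1$. The codimension is at least $h$.

Suppose that $w\neq\pm1$. At a fixed point, $w$ acts on the tangent space $\Sym^2\CC^h$ of $\HH_h$ with eigenvalues $\zeta_a\zeta_b$, $a\le b$. If, say, $\zeta_1\ne\pm1$, then $\zeta_1^2\ne1$, and for each $b>1$ one of $\zeta_1\zeta_b$ and $\zeta_b^2$ differs from $1$. The codimension is again at least $h$. Otherwise $w$ has order two, and exactly $a$ of the $\zeta_b$ equal $1$, where $0<a<h$. The codimension is then at least $a(h-a)\ge h-1$.

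The last case does not occur for $\gamma$ of odd order. Since $\ell+h\ge g$, both bounds follow.
\end{proof}

\begin{proof}[Proof of the main theorem, Theorem \ref{thm:main}]
If $k<g$ then $k\le2g-2$. So the statement for homology follows from Lemma~\ref{lm:coarse} and the bijectivity of $s^!$.

For cohomology, let $X$ be any finite complex. Then
\begin{equation}\label{eq:uct}
H^n(X,M)\cong\op{Hom}(H_n(X,\Lambda),M)\oplus\op{Ext}(H_{n-1}(X,\Lambda)_{\op{tors}},M).
\end{equation}
Here $H_{n-1}(X,\Lambda)_{\op{tors}}$ is the quotient of $H_n(X,\QQ/\Lambda)$ by its maximal divisible subgroup. Thus $H^n(X,M)$ is determined by the homology in the same degree $n$ with coefficients in $\Lambda$ and in $\QQ/\Lambda$, and both of these are stable.
\end{proof}

\begin{rem}\label{rem:torsion}
Let $p$ be an odd prime, let $g>2p-2$, and let $\EE$ be the Hodge bundle. The class $c_{p-1}(\EE\oplus\EE^\vee)\cap[\Perf]$ in $h^{2p-2}(\Perf,\ZZ[1/2])$ is torsion, since it vanishes rationally on a toroidal resolution \cite{mumford}. On $\ab$ it is a Chern class of the standard representation of $\Sp_{2g}$. On the subgroup $\ZZ/p\subset\Sp_{p-1}$, that representation has total Chern class $\prod_{a=1}^{p-1}(1+ax)=1-x^{p-1}$, where $x$ generates $H^2(\ZZ/p,\ZZ)$. So the stable homology has $p$-torsion in codegree $2p-2$.
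\end{rem}

\section{Theta functions and the end of the stable range}\label{sec:theta}

Let $\Std\subset\Perf$ be the union of the strata of the standard cones $\langle x_1^2,\dots,x_i^2\rangle$. It is a smooth open substack. Its boundary $D$ is a normal crossing divisor, with local branches $q_j=\exp(2\pi\sqrt{-1}\,\tau_{jj})=0$ for $j\le i$. Its complement has codimension at least three, and there are product maps $\Std\times\Std[g']\to\Std[g+g']$ \cite[\S\S9--10]{ght}. We write $\lambda_1=c_1(\EE)$.

\begin{lm}\label{lm:weil}
Let $(p,\alpha)$ be $(2,\frac14)$ or $(3,\frac13)$. There are vector bundles $\calW_g$ of rank $p^g$ on $\Std$ such that $\calW_{g+g'}$ pulls back to $\calW_g\boxtimes\calW_{g'}$ under the product map, and such that in rational cohomology
$$c_1(\calW_g)=\tfrac12(p-1)p^g\,\lambda_1-\alpha(p-1)p^{g-1}D.$$
\end{lm}
\begin{proof}
Let $R$ be the root lattice $A_{p-1}$, so that $R^\vee/R\cong\ZZ/p$. For $c\in(R^\vee/R)^g$ consider the linearly independent theta functions
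$$\theta_c(\tau,z)=\sum_{x\in c+R^g}\exp\Bigl(\pi\sqrt{-1}\sum_{j,k}(x_j,x_k)\tau_{jk}+2\pi\sqrt{-1}\sum_j(x_j,z_j)\Bigr).$$
They transform under the metaplectic cover of $\Sp_{2g}$ with weight $(p-1)/2$, through the Weil representation $\rho_g$ \cite{weil}. The factor of automorphy
$$\det(C\tau+C')^{(p-1)/2}\rho_g(\gamma),$$
where $(C\ C')$ is the lower half of $\gamma$, is well defined on $\Sp_{2g}$. It defines a vector bundle on $\ab$, whose local sections are tuples of functions $(f_c)$.

The translation $\tau_{jj}\mapsto\tau_{jj}+1$ fixes $\theta_c$ if $c_j=0$, and multiplies it by $\exp(2\pi\sqrt{-1}\,\alpha)$ otherwise. Extend the bundle to $\Std$ by requiring that $f_c$ be $\prod_{j\le i,\,c_j\ne0}q_j^\alpha$ times a holomorphic function. This is Deligne's canonical extension of $\rho_g$, twisted by $(\det\EE)^{(p-1)/2}$. For block diagonal $\tau$, both $\theta_c$ and this monomial factor according to the blocks, which gives the product formula.

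The character $\det\rho_g$ has finite order. Sections of $\det\calW_g$ are scalar forms of weight $\frac12(p-1)p^g$ with this character, vanishing along $D$ to order at least $\alpha(p-1)p^{g-1}$. This gives the formula for $c_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:stack}]
Let $(p,a,\Lambda)$ be $(2,3,\ZZ)$ or $(3,2,\ZZ[1/2])$. Let $n\ge1$ and $g=an$, so that $\nu(g)=2n$. We must show that
$$s^!:h^{2n}(\Perf,\FF_p)\to h^{2n}(\Perf[g-1],\FF_p)$$
is not injective.

A small loop around $D$ is a transvection. Since $H_1(\Sp_6,\ZZ)=0$ and $H_1(\Sp_4,\ZZ)=\ZZ/2$, this loop bounds in $\ab[3]$, and twice the loop bounds in $\ab[2]$. Capping off by discs transversal to $D$, we get a map from a closed oriented surface $\Sigma$ to $\Std[a]$. The degree of $D$ on $\Sigma$ is $1$ if $p=2$, and $2$ if $p=3$. By Lemma~\ref{lm:weil}, the class $c_1(\calW_a)$ is $4\lambda_1-D$ or $9\lambda_1-2D$ respectively. In both cases $b=\deg\calW_a|_\Sigma$ is prime to $p$. For the product map $\Sigma^n\to\Std$ we obtain
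\begin{equation}\label{eq:index}
\int_{\Sigma^n}\op{ch}(\calW_g)=b^n\not\equiv0\pmod p.
\end{equation}

Let $\mathbf S_g$ be the suspension spectrum of the classifying space of $\Std$ with a disjoint base point, and let $\mathbf C$ be the cofiber of $s:\mathbf S_{g-1}\to\mathbf S_g$. A stable framing of $\Sigma^n$ gives an element $y\in\pi_{2n}\mathbf S_g$. The bundle $\calW_g$ gives a map $\mathbf S_g\to KU$, which sends $y$ to the integer \eqref{eq:index} in $\pi_{2n}KU=\ZZ$.

Since $s^*\calW_g\cong\calW_{g-1}^{\oplus p}$, the composite $\mathbf S_g\to KU/p$ is null on $\mathbf S_{g-1}$, and so it extends to $\mathbf C$. The resulting homomorphism $\pi_{2n}\mathbf C\to\pi_{2n}(KU/p)=\FF_p$ is non-zero on the image of $y$.

By Proposition~\ref{prop:relative} for $\calU=\Std$, we have $H_d(\mathbf C,\Lambda)=0$ for $d<2n$. The Hurewicz theorem gives $\pi_{2n}\mathbf C\otimes\FF_p\cong H_{2n}(\mathbf C,\FF_p)$. Hence some class
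$$u\in H^{2n}(\Std,\Std[g-1];\FF_p)=h^{2n}(s_\calU)$$
is non-zero on $[\Sigma^n]$. By the second part of Proposition~\ref{prop:relative}, $u$ lifts to $h^{2n}(s)$. The image of this lift in $h^{2n}(\Perf,\FF_p)$ lies in the kernel of $s^!$. It is non-zero, because its restriction to $\Std$ is non-zero on $[\Sigma^n]$.
\end{proof}

\section{Periodicity at the prime two}\label{sec:two}

Put $K=K(\ZZ/2,2)$. Its reduced integral homology groups are finite $2$-groups, and $H^j(K,\ZZ)=\ZZ,0,0,\ZZ/2$ for $j=0,1,2,3$. The parity found below is a topological counterpart of Shimura's theorem \cite{shimura}, that the generic principally polarized abelian variety has a model over its field of moduli exactly when $g$ is odd.

\begin{proof}[Proof of Theorem \ref{thm:periodic}(i)]
For $g\ge4$ the group $\Sp_{2g}$ is perfect, $H_2(\Sp_{2g},\ZZ)=\ZZ$, and $\lambda_1$ generates $H^2(\Sp_{2g},\ZZ)$, see \cite{putman}. Also $H^3(\Sp_{2g},\QQ)=0$, by Proposition~\ref{prop:jacobi}(a) and Borel's computation of the stable cohomology. Thus $H^3(\Sp_{2g},\ZZ)=0$. By Theorem~\ref{thm:strata}, the stratum of codimension one has $H^1(-,\ZZ)=0$. The Gysin sequence now gives
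$$H^1(\Std,\ZZ)=H^3(\Std,\ZZ)=0,\qquad H^2(\Std,\ZZ)=\ZZ\lambda_1\oplus\ZZ D.$$

Let $\calP\subset\calP_g$ be the image of $\Std$. It is smooth, and its complement has codimension at least three. By Lemma~\ref{lm:coarse}, $H^k(\calP,\ZZ)\cong H_{g(g+1)-k}(\cPerf,\ZZ)$ for $k\le3$. The gerbe $\Std\to\calP$ gives a homotopy fiber sequence $\Std\to\calP\to K$, whose Serre spectral sequence yields
$$0\to H^2(\calP,\ZZ)\to\ZZ\lambda_1\oplus\ZZ D\xrightarrow{d_3}\ZZ/2\to H^3(\calP,\ZZ)\to0.$$

The automorphism $-1$ acts trivially on $\mathcal O(D)$, and by $(-1)^g$ on $\det\EE$. For even $g$ both bundles descend to $\calP$, so $d_3=0$. For odd $g$ the class $\lambda_1$ is non-zero on the fiber $B(\ZZ/2)$ of the gerbe. It then does not come from $\calP$, so $d_3\ne0$. Hence $H^3(\calP,\ZZ)=\ZZ/\gcd(2,g)$ and $H^2(\calP,\ZZ)\cong\ZZ^2$. The statement on cohomology follows from \eqref{eq:uct}.
\end{proof}

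The map $s$ does not descend to the stacks $\calP_g$, since $A\mapsto A\oplus1$ does not preserve $-1$. We replace the fixed elliptic curve by a family of abelian varieties whose base has the homology of a point in low degrees, and whose monodromy contains $-1$. Periodicity arises in a similar way for configuration spaces of closed manifolds, see \cite{nagpal,cp}.

\begin{lm}\label{lm:acyclic}
For every $k$ there exist a power of two $m$, a group $\Gamma$ with a central involution $\epsilon$, and a homomorphism $\Gamma\to\Sp_{2m}$ sending $\epsilon$ to $-1$, such that $H_j(\Gamma,\ZZ)=0$ for $0<j\le k$.
\end{lm}
\begin{proof}
For $m\ge4$, let $E_m$ be the plus construction of $B\PSp_{2m}$, where $\PSp_{2m}=\Sp_{2m}/{\pm1}$ is perfect. The map to $K$ classifying the extension $\Sp_{2m}$ factors through $E_m$. Let $F_m$ be the homotopy fiber of $E_m\to K$. The map $B\Sp_{2m}\to F_m$ is acyclic, being a pullback of an acyclic map. The group $\pi_1F_m$ is a quotient both of $\Sp_{2m}$ and of $\pi_2K$, and so is trivial. Thus $F_m=B\Sp_{2m}^+$.

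The diagonal $\delta:A\mapsto A\oplus A$ preserves $-1$, and so induces a map $E_m\to E_{2m}$ over $K$. On fibers it factors as $F_m\to F_m\times F_m\to F_{2m}$. The two block inclusions $\Sp_{2m}\to\Sp_{4m}$ are conjugate, and $F_{2m}$ is simply connected. They therefore induce the same map $t$ on homotopy groups, and $\delta_*=2t$ on $\pi_jF_m$.

Suppose that $E_m\to K$ has a section over the skeleton $K^{(j)}$. It has an obstruction class in $H^{j+1}(K,\pi_jF_m)$, whose vanishing gives a section over $K^{(j+1)}$. This group is killed by some power $2^c$. So the obstruction vanishes once the section is composed with $c$ successive diagonal maps. Starting from $m=4$, we obtain a section over $K^{(k+1)}$ for some power of two $m$.

Let $Y$ be the homotopy pullback of $B\PSp_{2m}\to E_m$ along this section. The map $Y\to K^{(k+1)}$ is acyclic. By the Kan--Thurston theorem \cite{kt} there are a discrete group $\bar\Gamma$ and an acyclic map $B\bar\Gamma\to Y$. Let $\Gamma$ be the pullback of the extension $\Sp_{2m}$ along $\bar\Gamma\to\PSp_{2m}$. Then $B\Gamma$ is the homotopy fiber of $B\bar\Gamma\to K$. It thus has the homology of the homotopy fiber of $K^{(k+1)}\to K$, which is $k$-connected.
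\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}(ii)]
Take $\Lambda=\ZZ$, and assume $k\ge1$, the case $k=0$ being clear. The condition $3k\le2g-2$ means $k+1<\nu(g+1)$, and it implies $k\le2g-4$. Choose $m$ and $\Gamma$ as in Lemma~\ref{lm:acyclic}. By Lemma~\ref{lm:coarse} and \eqref{eq:uct}, it suffices to show that $h^k(\calP_g,M)\cong h^k(\calP_{g+m},M)$ for all $M$.

Let $\calZ$ be obtained from the analytic stack $\Perf\times[\HH_m/\Gamma]$ by dividing out the central automorphism $(-1,\epsilon)$. The projection and the product map descend to transversal morphisms
$$\calP_g\xleftarrow{\ f\ }\calZ\xrightarrow{\ f'\ }\calP_{g+m}.$$
On the stratum of a cone $\sigma$ of rank $i\le g$, these are induced by the homomorphisms
$$\Gamma_g(\sigma)\longleftarrow\Gamma_g(\sigma)\times\Gamma\longrightarrow\Gamma_{g+m}(\sigma),$$
after dividing each group by its central involution.

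By the K\"unneth formula, $H_d(\Gamma_g(\sigma)\times\Gamma,\Gamma_g(\sigma))=0$ for $d\le k$. So the left map has no relative homology in degrees $d\le k+1$. By Theorem~\ref{thm:strata}, $H_d(\Gamma_{g+m}(\sigma),\Gamma_g(\sigma))=0$ for $d<\nu(g+1-i)$, which includes all $d\le k+1-2\ell$. By the exact sequence of the triple, the right map has no relative homology in degrees $d\le k+1-2\ell$. Both statements survive the division by the central involutions, by the relative Serre spectral sequence over $K$.

The strata of $\calP_{g+m}$ of rank greater than $g$ have $2\ell>k+1$, and so contribute nothing in degrees up to $k+1$. From \eqref{eq:gysin} we conclude that $h^j(f)=h^j(f')=0$ for $j\le k+1$. Therefore
$$h^k(\calP_g,M)\cong h^k(\calZ,M)\cong h^k(\calP_{g+m},M),$$
as required.
\end{proof}

Three questions are left open by our arguments.

\begin{qu}
Is the Gysin map bijective throughout the ranges of injectivity in Theorem~\ref{thm:stack}?
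\end{qu}
\begin{qu}
What is the optimal slope with coefficients in $\FF_p$ for $p\ge5$?
\end{qu}
\begin{qu}
How does the minimal period in Theorem~\ref{thm:periodic} depend on $k$?
\end{qu}

\begin{thebibliography}{99}
\bibitem{amrt} A.~Ash, D.~Mumford, M.~Rapoport, Y.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{ar} A.~Ash, L.~Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979).
\bibitem{bms} C.~Bernard, J.~Miller, R.~Sroka, \emph{Partial bases and homological stability of $\GL_n(R)$ revisited}, arXiv:2405.09998.
\bibitem{bjorner} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of combinatorics, Elsevier, 1995.
\bibitem{borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem{cpt} S.~Canning, D.~Petersen, O.~Ta\"ibi, \emph{The low degree cohomology of compactifications of $A_g$}, arXiv:2601.05888.
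\bibitem{cp} F.~Cantero, M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015).
\bibitem{charney} R.~Charney, \emph{A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra 44 (1987).
\bibitem{gkrw} S.~Galatius, A.~Kupers, O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.
\bibitem{ght} S.~Grushevsky, K.~Hulek, O.~Tommasi, \emph{Stable cohomology of the perfect cone toroidal compactification of $\ab$}, J. Reine Angew. Math. 741 (2018), 211--254; arXiv:1307.4646.
\bibitem{ght2} S.~Grushevsky, K.~Hulek, O.~Tommasi, \emph{Stable Betti numbers of (partial) toroidal compactifications of the moduli space of abelian varieties}, with an appendix by M.~Dutour Sikiri\'c, arXiv:1702.06218.
\bibitem{harer} J.~Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985).
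\bibitem{ht} K.~Hulek, O.~Tommasi, \emph{The topology of $\ab$ and its compactifications}, with an appendix by O.~Ta\"ibi, arXiv:1712.03771.
\bibitem{kl} W.~van der Kallen, E.~Looijenga, \emph{Spherical complexes attached to symplectic lattices}, Geom. Dedicata 152 (2011); arXiv:1001.0883.
\bibitem{kt} D.~Kan, W.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).
\bibitem{kerz} M.~Kerz, \emph{The complex of words and Nakaoka stability}, Homology Homotopy Appl. 7 (2005).
\bibitem{kmp} A.~Kupers, J.~Miller, P.~Patzt, \emph{Improved homological stability for certain general linear groups}, arXiv:2106.12363.
\bibitem{mumford} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem{nagpal} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.
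\bibitem{putman} A.~Putman, \emph{The Picard group of the moduli space of curves with level structures}, Duke Math. J. 161 (2012).
\bibitem{quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).
\bibitem{shimura} G.~Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. 45 (1972).
\bibitem{sw} I.~Sierra, N.~Wahl, \emph{Homological stability for symplectic groups via algebraic arc complexes}, arXiv:2411.07895.
\bibitem{wang} K.~Wang, \emph{Periodic families in the homology of $\GL_n(\FF_2)$}, arXiv:2601.12431.
\bibitem{weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\end{thebibliography}

\end{document}
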